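\documentclass[leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}
\newtheorem{recollection}[equation]{Recollection}
\newtheorem{observation}[equation]{Observation}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\newtheorem{warning}[equation]{Warning}
\newtheorem{strategy}[equation]{Proof Strategy}
\newtheorem{overview}[equation]{Linear Overview}
\newtheorem{conventions}[equation]{Conventions}

\DeclareMathOperator{\Pro}{Pro}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
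\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\Spc}{\mathbf{Spc}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\NN}{\mathbf{N}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\Hh}{\mathrm{H}}
\newcommand{\EM}{\mathrm{K}}
\newcommand{\comp}{^{\wedge}}

\title{\Large When profinite completion preserves products and pullbacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a necessary and sufficient condition for profinite completion, or completion at a set of primes, to preserve the product of two prospaces.
For connected spaces, it says that at each prime one of the two factors has finite mod $p$ Betti numbers on all of its finite covers.
We also identify the prospaces whose product with every prospace is preserved and, more generally, the maps along which every pullback is preserved.
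This removes the hypothesis on one factor in Haine's product theorem, and replaces the hypothesis on the other by the weakest possible one.
\end{abstract}

\tableofcontents

\setcounter{section}{-1}

\section{Introduction}

Fix a nonempty set $\Sigma$ of primes.
A \emph{$\Sigma$-group} is a finite group whose order has all of its prime factors in $\Sigma$, and a space is \emph{$\Sigma$-finite} if it is $\pi$-finite and its homotopy groups are $\Sigma$-groups.
Let $X \mapsto X\comp$ denote $\Sigma$-completion, the reflection of $\Pro(\Spc)$ onto pro-objects in $\Sigma$-finite spaces.
When $\Sigma$ consists of all primes, this is profinite completion.
For prospaces $X$ and $Y$ there is a comparison map
\[
c_{X,Y} \colon (X \times Y)\comp \longrightarrow X\comp \times Y\comp ,
\]
which fails to be an equivalence already for $X = Y = \NN$ \cite[Remark 3.10]{BHR}.

The most general positive result that we know is due to Haine \cite{Haine}.
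Let $\mathcal{H}$ be the closure of the profinite spaces under geometric realizations, retracts, and cofiltered limits in the $\infty$-category of protruncated spaces.
Haine proves that $c_{X,Y}$ is an equivalence if \emph{both} $X$ and $Y$ lie in $\mathcal{H}$, and that $\mathcal{H}$ contains the protruncated \'etale homotopy types of qcqs schemes.
Earlier, Horel treated groupoids with finitely many objects \cite[Proposition 4.23]{Horel}, and Boavida de Brito, Horel, and Robertson considered spaces with good homotopy groups \cite[Proposition 3.9]{BHR} (but see Warning~\ref{warn:good}).
For a single prime, a two-sided finiteness condition on homology appears in Hoyois's comparison of homological and cohomological localizations of prospaces \cite[\S3]{Hoyois}.

In this note we decide when $c_{X,Y}$ is an equivalence.
Theorem~\ref{thm:pairs} gives a necessary and sufficient condition for arbitrary prospaces $X$ and $Y$.
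For connected spaces it takes the following form.

\begin{theorem}[see Theorem~\ref{thm:towers}]\label{intro:connected}
Let $X$ and $Y$ be connected spaces.
Then $c_{X,Y}$ is an equivalence if and only if, for each $p \in \Sigma$, at least one of $X$ and $Y$ has the following property: every regular covering whose deck group is a $\Sigma$-group has finite-dimensional $\FF_p$-homology in each degree.
\end{theorem}

The factor with this property may depend on $p$.
Theorem~\ref{thm:towers} also covers disconnected spaces and towers of spaces.
For general prospaces the analogous dichotomy is false (Example~\ref{ex:uncountable}), and one needs Theorem~\ref{thm:pairs}.

Our second result is the optimal one-sided form of Haine's theorem.

\begin{theorem}[Corollary~\ref{cor:one-sided}]\label{intro:one-sided}
The following are equivalent for a prospace $X = \{X_i\}$.
\begin{enumerate}
\item The map $c_{X,Y}$ is an equivalence for every prospace $Y$.
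\item The map $c_{X,Y}$ is an equivalence for every set $Y$.
\item For every $\Sigma$-finite space $K$ and every $i$, there is $j \geq i$ such that the restriction map $[X_i,K] \to [X_j,K]$ has finite image.
\end{enumerate}
\end{theorem}

Every object of $\mathcal{H}$ satisfies (3), and so do spaces that are not in $\mathcal{H}$ (Proposition~\ref{prop:Haine} and Example~\ref{ex:QZ}).
In particular, completion preserves the product of the \'etale homotopy type of a qcqs scheme with any prospace at all.

Theorem~\ref{intro:one-sided} has a relative version, which we prove for all maps of prospaces.
For maps of spaces it reads as follows.

\begin{theorem}[see Theorem~\ref{thm:pullbacks}]\label{intro:pullbacks}
The following are equivalent for a map of spaces $X \to Z$ with fibers $X_z$.
\begin{enumerate}
\item For every prospace $Y$ over $Z$, the map $(X \times_Z Y)\comp \to X\comp \times_{Z\comp} Y\comp$ is an equivalence.
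\item For every $\Sigma$-finite space $K$, the sets $[X_z,K]$ are finite of bounded cardinality, and $\pi_1(Z,z)$ acts on $[X_z,K]$ through a $\Sigma$-group.
\end{enumerate}
\end{theorem}

For example, profinite completion preserves every fiber sequence with connected base whose fiber has finitely many cells in each dimension, whatever the base is.

\begin{remark}[related work]
The results on products are homotopical analogues of Glicksberg's theorem on Stone--\v{C}ech compactifications of products \cite{Glicksberg}.
Sufficient conditions for a completion to preserve a fiber sequence have a long history.
See Serre's exercise on extensions of good groups \cite[Chapter I, \S2.6]{Serre}, Artin--Mazur \cite[\S5]{AM}, and Friedlander \cite{Friedlander}; for homological completions, see \cite[Chapter II]{BK} and \cite{Ronan}.
Controlling a fibration by the local constancy of its direct images is an idea from this literature.
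The recent preprint \cite{HSS} studies quasifibrations in \'etale homotopy theory; we have not been able to compare it in detail with Theorem~\ref{intro:pullbacks}.
The K\"unneth theorems of \cite{Lehner} concern a different comparison map, from the shape of a product of $\infty$-topoi to the product of the shapes.
\end{remark}

\begin{strategy}
We use mapping spaces in place of the resolutions of \cite{Haine}.
A map $X \times Y \to K$ is a map from $Y$ to the ind-space $\{\Map(X_i,K)\}$.
If this is an ind-object of $\Sigma$-finite spaces, then maps into it depend only on $Y\comp$.
This formal step is in the spirit of Day's reflection theorem \cite{Day}, and it works over any base.
The main work is to show that finiteness can be tested on $\pi_0$ alone, provided that $K$ is allowed to vary.

For a fixed pair $(X,Y)$, we descend from products of finite covers.
This reduces the problem to the K\"unneth formula, which holds exactly when bilinear forms on homology eventually have finite rank.
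\end{strategy}

\begin{overview}
Section~\ref{sec:pullbacks} proves the theorem on pullbacks.
Section~\ref{sec:products} proves the criterion for pairs and deduces Theorems~\ref{intro:connected} and~\ref{intro:one-sided}.
Section~\ref{sec:examples} compares these results with Haine's theorem, gives examples showing that the statements are sharp, and determines when a product of groups is good.
\end{overview}

\begin{conventions}
We work in the $\infty$-category $\Spc$ of spaces, and write $[X,K] = \pi_0\Map(X,K)$.
Prospaces are indexed by directed posets, with maps $X_j \to X_i$ for $j \geq i$.
Maps of prospaces have level representations, and finite limits are computed levelwise \cite[\S5.3.1 and Proposition 5.3.5.15]{HTT}.
For a space $K$, the functor $\Map(-,K)$ takes cofiltered limits of prospaces to filtered colimits.
A map is a \emph{$\Sigma$-equivalence} if its $\Sigma$-completion is an equivalence, that is, if $\Map(-,K)$ inverts it for all $\Sigma$-finite $K$.
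A \emph{$\Sigma$-number} is a positive integer with all prime factors in $\Sigma$.
\end{conventions}

\section{Completions of pullbacks}\label{sec:pullbacks}

In this section we characterize the maps of prospaces along which $\Sigma$-completion preserves all pullbacks (Theorem~\ref{thm:pullbacks}).
We start with some facts about families of $\Sigma$-finite spaces.

\begin{recollection}\label{rec:exponential}
For a map of spaces $E \to B$ and a space $K$, let $K^{E/B} \to B$ be the space over $B$ with fibers $\Map(E_b,K)$.
Its formation commutes with base change, and
\[
\Map_{/B}(V, K^{E/B}) \simeq \Map(V \times_B E, K)
\]
for every prospace $V$ over $B$.
A $\pi$-finite space has a model with finitely many cells in each dimension \cite[Lemma E.1.6.5]{SAG}, and $\Sigma$-finite spaces are closed under finite limits.
Hence if $E$, $B$, and $K$ are $\Sigma$-finite, so is $K^{E/B}$.
\end{recollection}

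\begin{observation}\label{obs:retract}
A space $K$ with finitely many components $K_1,\dots,K_r$ is a retract of $\pi_0K \times K_1 \times \dots \times K_r$.
The retraction sends $(a,k_1,\dots,k_r)$ to $k_a$.
\end{observation}

The next lemma is due to Haine, Holzschuh, and Wolf \cite[Proposition 3.18]{HHW}.
We include the short proof.

\begin{lemma}\label{lem:loc-cart}
Let $A \to C$ be a map of $\Sigma$-profinite spaces and let $Y$ be a prospace over $C$.
Then $Y \times_C A \to Y\comp \times_C A$ is a $\Sigma$-equivalence.
\end{lemma}

\begin{proof}
Passing to cofiltered limits, we may assume that $A$ and $C$ are $\Sigma$-finite.
For $\Sigma$-finite $K$, the space $\Map(Y \times_C A,K)$ is a fiber of $\Map(Y,K^{A/C}) \to \Map(Y,C)$.
This map is unchanged when $Y$ is replaced by $Y\comp$.
\end{proof}

\begin{definition}
A map of spaces is \emph{lisse} if it is a base change of a map between $\Sigma$-finite spaces.
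A local system of sets is \emph{lisse} if the associated covering map is.
\end{definition}

\begin{lemma}\label{lem:lisse}
Let $E \to B$ be a map of spaces.
\begin{enumerate}
\item Suppose that the fibers $E_b$ are $\Sigma$-finite and fall into finitely many equivalence classes, and that the image of each $\pi_1(B,b) \to \pi_0\Aut(E_b)$ is a $\Sigma$-group. Then $E \to B$ is lisse.
\item A local system of sets is lisse if and only if its stalks have bounded finite cardinality and its monodromy groups are $\Sigma$-groups.
\item Suppose that the fibers are Eilenberg--MacLane spaces in degree $m \geq 1$, and that their groups $\pi_m$ form a lisse local system of $\Sigma$-groups on $E$. Then $E \to B$ is lisse.
\item Composites of lisse maps are lisse.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $F$ is $\Sigma$-finite, so is $\Aut(F) \subset \Map(F,F)$.
Thus the connected cover of $\B\Aut(F)$ attached to a $\Sigma$-subgroup of $\pi_0\Aut(F)$ is $\Sigma$-finite.
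Let $L$ be the disjoint union of these covers, taken over the finitely many fiber types $F$ and all such subgroups.
The classifying map of $E \to B$ lifts to $L$, and the tautological family over $L$ has $\Sigma$-finite total space.

(2) One direction is (1), and the other is clear.

(3) There are finitely many fiber types.
The group $\pi_0\Aut(\EM(\pi,m))$ is $\Aut(\pi)$ for $m \geq 2$ and $\mathrm{Out}(\pi)$ for $m = 1$.
Since $\pi_1E \to \pi_1B$ is surjective, the image of $\pi_1B$ in this group is a quotient of the image of $\pi_1E$ in $\Aut(\pi)$.
Now apply (1).

(4) Let $E = B \times_L K$ and $E' = E \times_{L'} K'$, with $K$, $L$, $K'$, $L'$ all $\Sigma$-finite.
The map $E \to L'$ corresponds to a lift of $B \to L$ to $L'' = (L')^{K/L}$.
Then $E' \to B$ is a base change of $(L'' \times_L K) \times_{L'} K' \to L''$.
\end{proof}

For the rest of the section, fix a map of prospaces $f \colon X \to Z$ and a level representation $\{X_i \to Z_i\}$.
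For $j \geq i$ and $z \in Z_j$, we write $X_{i,z}$ for the fiber of $X_i \to Z_i$ over the image of $z$.

\begin{definition}
A \emph{system over $Z$} consists of spaces $P_i$ over $Z_i$, for all sufficiently large $i$, with compatible maps $P_i|_{Z_j} \to P_j$ over $Z_j$ for $j \geq i$.
It is \emph{tame} if for each $i$ there is $j \geq i$ such that $P_i|_{Z_j} \to P_j$ factors, over $Z_j$, through a lisse space over $Z_j$.
\end{definition}

Tame systems are closed under finite products and retracts.
By Lemma~\ref{lem:lisse}(2), subquotients of lisse local systems of sets are lisse.
So a system of local systems of sets is tame if and only if for each $i$ the \emph{image} of some $P_i|_{Z_j} \to P_j$ is lisse.

\begin{notation}
For a space $K$, let $T(K)$ be the system with terms $T_i(K) = K^{X_i/Z_i}$.
On fibers, its transition maps are the restrictions $\Map(X_{i,z},K) \to \Map(X_{j,z},K)$.
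\end{notation}

\begin{definition}\label{def:precompact}
The map $f$ is \emph{$\Sigma$-precompact} if for every $\Sigma$-finite $K$ the system of sets $z \mapsto [X_{i,z},K]$ is tame.
Explicitly, for every $K$ and $i$ there must exist $j \geq i$ and an integer $N$ such that, for all $z \in Z_j$, the image of
\[
[X_{i,z},K] \longrightarrow [X_{j,z},K]
\]
has at most $N$ elements and $\pi_1(Z_j,z)$ acts on it through a $\Sigma$-group.
A prospace $X$ is \emph{$\Sigma$-precompact} if $X \to \ast$ is.
\end{definition}

Here is the main result of this section.
It shows in particular that Definition~\ref{def:precompact} does not depend on the level representation.

\begin{theorem}\label{thm:pullbacks}
The following are equivalent for a map of prospaces $f \colon X \to Z$.
\begin{enumerate}
\item For every prospace $Y$ over $Z$, the map $(X \times_Z Y)\comp \to X\comp \times_{Z\comp} Y\comp$ is an equivalence.
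\item For every $\Sigma$-finite space $K$, the system $T(K)$ is tame.
\item The map $f$ is $\Sigma$-precompact.
\end{enumerate}
\end{theorem}

Theorem~\ref{intro:pullbacks} is the case of constant diagrams.
We first dispose of the formal part.

\begin{proof}[Proof that {\rm(1)} and {\rm(2)} are equivalent]
For $Y$ over $Z$, put $Y^\flat = Z \times_{Z\comp} Y\comp$.
By Lemma~\ref{lem:loc-cart}, the maps
\[
Y^\flat \to Y\comp
\qquad\text{and}\qquad
X \times_Z Y^\flat \simeq X \times_{Z\comp} Y\comp \to X\comp \times_{Z\comp} Y\comp
\]
are $\Sigma$-equivalences.
Hence $Y \to Y^\flat$ is a $\Sigma$-equivalence, and (1) holds for $Y$ if and only if $X \times_Z Y \to X \times_Z Y^\flat$ is a $\Sigma$-equivalence.

Fix a $\Sigma$-finite $K$ and write $T_i = T_i(K)$.
For any $V$ over $Z$ we have $X \times_Z V \simeq \lim_i X_i \times_{Z_i} V$.
So the map $\Map(X \times_Z Y^\flat,K) \to \Map(X \times_Z Y,K)$ is the filtered colimit of the maps
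\[
\theta_i \colon \Map_{/Z_i}(Y^\flat,T_i) \longrightarrow \Map_{/Z_i}(Y,T_i).
\]

Assume (2).
If $E = Z_j \times_L K'$ is lisse over $Z_j$, then $\Map_{/Z_j}(-,E) \simeq \Map_{/L}(-,K')$ inverts $Y \to Y^\flat$.
Thus for each $i$, some map of arrows $\theta_i \to \theta_j$ factors through an arrow that is an equivalence.
Any lifting problem for $S^{n-1} \to D^n$ against $\colim \theta_i$ comes from some $\theta_i$, and is then solved in $\theta_j$.
So $\colim \theta_i$ is an equivalence, which proves (1).

Assume (1), fix $i$, and take $Y = Z \times_{Z_i} T_i$.
Then for some $j \geq i$ the canonical map $Y \to T_j$ extends to a map $Y^\flat \to T_j$ over $Z_j$.
Write $Y\comp \to Z\comp$ as a cofiltered limit of maps $A \to C$ of $\Sigma$-finite spaces.
Then $Y^\flat$ is the limit of the prospaces $Z \times_C A$, so $Y \to T_j$ factors through one of them.
Now $Z \to C$ is defined on $Z_k$ for large $k$, and
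\[
Y \simeq \lim_k T_i|_{Z_k}, \qquad Z \times_C A \simeq \lim_k Z_k \times_C A .
\]
The maps $Y \to A$ over $C$ and $Z \times_C A \to T_j$ over $Z_j$, together with the homotopy exhibiting the factorization, are all defined at some stage $k \geq j$.
Therefore $T_i|_{Z_k} \to T_j|_{Z_k} \to T_k$ factors through the lisse space $Z_k \times_C A$.
\end{proof}

Passing to fiberwise $\pi_0$ shows that (2) implies (3).
For the converse, we need to control the higher homotopy groups of $T(K)$ using only $\pi_0$.
The next two lemmas do this.

\begin{lemma}\label{lem:orbits}
Let $A$, $S$, and $Q$ be systems of local systems of sets over $Z$.
Suppose that $A$ is a system of groups acting on $S$, and that the order of every element of every stalk of $A$ is a $\Sigma$-number.
Let $S \to Q$ be a map such that, on stalks, elements with the same image lie in the same $A$-orbit.
If $A$ and $Q$ are tame, then so is $S$.
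\end{lemma}

\begin{proof}
Given $i$, choose $j \geq i$ so that the image $\bar Q$ of $Q_i$ in $Q_j$ is lisse.
Then choose $k \geq j$ so that the image $\bar A$ of $A_j$ in $A_k$ is lisse.
Let $\bar S$ be the image of $S_i$ in $S_k$, and let $z \in Z_k$.
Two elements of $S_{i,z}$ with the same image in $\bar Q_z$ have images in $\bar S_z$ that differ by an element of $\bar A_z$.
Hence $|\bar S_z| \leq |\bar Q_z| \cdot |\bar A_z|$, which is bounded.

Let $\gamma \in \pi_1(Z_k,z)$.
For some $\Sigma$-number $e$, the element $\delta = \gamma^e$ acts trivially on $\bar Q_z$ and on $\bar A_z$.
For $s \in \bar S_z$ we then have $\delta s = as$ with $a \in \bar A_z$, and so $\delta^r s = a^r s$ for all $r \geq 1$.
Taking $r$ to be the $\Sigma$-number $|\bar A_z|$, we see that $\gamma^{er}$ acts trivially on $\bar S_z$.
Thus the monodromy groups of $\bar S$ are $\Sigma$-groups.
\end{proof}

\begin{lemma}\label{lem:homotopy-groups}
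Suppose that $f$ is $\Sigma$-precompact.
Let $t \colon X_{i_0} \to K$ be a map to a connected $\Sigma$-finite space, and let $m \geq 1$.
Then the system of groups
\[
z \longmapsto \pi_m(\Map(X_{i,z},K),t) \qquad (i \geq i_0)
\]
is tame, and the order of each element of these groups is a $\Sigma$-number.
\end{lemma}

\begin{proof}
Put $G = \pi_1K$.
Through $X_{i_0} \to K \to \B G$, each $G$-set defines a local system on $X_i$ for $i \geq i_0$.

\emph{Step 1: for a finite $G$-set $S$, the system $\Hh^0(X_{i,z};S)$ is tame.}
For $z \in Z_j$, let $C_z$ be the image of $\pi_0X_{j,z} \to \pi_0X_{i,z}$.
The image of $[X_{i,z},\{0,1\}] \to [X_{j,z},\{0,1\}]$ is the power set of $C_z$.
So given $i$, we can choose $j$ such that $z \mapsto C_z$ is lisse.
The restriction map $\Hh^0(X_{i,z};S) \to \Hh^0(X_{j,z};S)$ factors through
\[
R_z = \prod_{C \in C_z} \Hh^0(C;S),
\]
which has at most $|S|^{|C_z|}$ elements.

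Let $\gamma \in \pi_1(Z_j,z)$, and choose a $\Sigma$-number $e$ such that $\delta = \gamma^e$ fixes every $C \in C_z$.
For $x \in C$, the image of $\delta$ in $\pi_1(Z_i)$ lifts to some $\tilde\delta \in \pi_1(X_i,x)$.
Evaluation at $x$ embeds $\Hh^0(C;S)$ in $S$, and carries the action of $\delta$ to that of $\tilde\delta$.
The latter acts as an element of $G$.
Hence $\delta^{|G|}$ acts trivially on $R_z$, and $R$ is lisse.

In particular, letting $G$ act on itself by conjugation, the system of groups
\[
A_{i,z} = \pi_1(\Map(X_{i,z},\B G),t) = \Hh^0(X_{i,z};G)
\]
is tame. These groups have exponent dividing $|G|$.

\emph{Step 2: for a $G$-module $M$ that is a $\Sigma$-group, each system $\Hh^n(X_{i,z};M)$ is tame.}
The homotopy orbit space $L = \EM(M,n)_{hG}$ is $\Sigma$-finite.
The fiber of $\Map(X_{i,z},L) \to \Map(X_{i,z},\B G)$ over $t$ has $\Hh^n(X_{i,z};M)$ as its set of components.
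So $A_{i,z}$ acts on this set, and the orbits are the nonempty fibers of the map
\[
\Hh^n(X_{i,z};M) \longrightarrow [X_{i,z},L].
\]
The target is tame by hypothesis, so Lemma~\ref{lem:orbits} applies.

\emph{Step 3.}
We prove the lemma for $\tau_{\leq r}K$ by induction on $r \geq 1$.
For $r = 1$, the group in question is $A_{i,z}$ if $m = 1$ and is trivial otherwise.
For $r \geq 2$, there is a natural exact sequence of groups
\[
\Hh^{r-m}(X_{i,z};\pi_rK) \to \pi_m(\Map(X_{i,z},\tau_{\leq r}K),t) \to \pi_m(\Map(X_{i,z},\tau_{\leq r-1}K),t).
\]
The first term is killed by $|\pi_rK|$, which gives the claim about orders.
It is tame by Step 2, and it acts on the second term by translation.
Lemma~\ref{lem:orbits} completes the induction.
\end{proof}

\begin{proof}[Proof that {\rm(3)} implies {\rm(2)} in Theorem~\ref{thm:pullbacks}]
If $K$ is a finite set, then $T(K)$ is tame by hypothesis.
By Observation~\ref{obs:retract}, we may therefore assume that $K$ is connected.
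Write $T_i = T_i(K)$.

Fix $j$ and put $Z'_k = T_j|_{Z_k}$ for $k \geq j$.
The base-changed diagram $\{X_k \times_{Z_k} Z'_k \to Z'_k\}$ is again $\Sigma$-precompact, because lisse local systems pull back to lisse local systems.
Applying Lemma~\ref{lem:homotopy-groups} to this diagram and the evaluation map $X_j \times_{Z_j} T_j \to K$ gives the following.
\begin{itemize}
\item[$(\ast)$] For every $j$ and $m \geq 1$, there is $k \geq j$ such that the images of the maps $\pi_m(T_{j,z},t) \to \pi_m(T_{k,z},t)$ form a lisse local system of $\Sigma$-groups on $T_j|_{Z_k}$.
\end{itemize}

Now fix $i$.
Below, truncations and homotopy groups are taken fiberwise over the base.
We claim that for every $m \geq 0$ there are $j \geq i$ and a factorization
\[
T_i|_{Z_j} \longrightarrow W \longrightarrow T_j
\]
over $Z_j$ such that $\tau_{\leq m}W \to Z_j$ is lisse and $W \to T_j$ is an isomorphism on $\pi_r$ for all $r > m$.
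This suffices: if $K$ is $m$-truncated, then so are the fibers of $T_j$, and hence $W \simeq \tau_{\leq m}W$ is lisse.

For $m = 0$, take $j$ as in Definition~\ref{def:precompact}, and let $W$ be the union of the components of $T_j$ that meet the image of $T_i|_{Z_j}$.

Let $m \geq 1$, and suppose that $j$ and $W$ have been found for $m - 1$.
Choose $k$ as in $(\ast)$, and form the Moore--Postnikov factorization
\[
W|_{Z_k} \longrightarrow W' \longrightarrow T_k
\]
in which the first map has $(m-1)$-connected fibers and the second has $(m-1)$-truncated fibers.
The first map is an isomorphism on $\pi_r$ for $r < m$ and is surjective on $\pi_m$.
The second is injective on $\pi_m$ and is an isomorphism on $\pi_r$ for $r > m$.
In particular, $\tau_{\leq m-1}W' \simeq (\tau_{\leq m-1}W)|_{Z_k}$ is lisse over $Z_k$.

Since $W \to T_j$ is an isomorphism on $\pi_m$, the local system $\pi_m(W')$ on $\tau_{\leq m}W'$ agrees, after pullback to $W|_{Z_k}$, with the pullback of the local system in $(\ast)$.
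The map $W|_{Z_k} \to \tau_{\leq m}W'$ has connected fibers, so $\pi_m(W')$ is itself a lisse local system of $\Sigma$-groups by Lemma~\ref{lem:lisse}(2).
By Lemma~\ref{lem:lisse}(3), the map $\tau_{\leq m}W' \to \tau_{\leq m-1}W'$ is lisse.
By Lemma~\ref{lem:lisse}(4), so is $\tau_{\leq m}W' \to Z_k$.
This completes the induction.
\end{proof}

\begin{corollary}
Let $F \to X \to Z$ be a fiber sequence of spaces with $Z$ connected.
Profinite completion preserves all pullbacks along $X \to Z$ if and only if $[F,K]$ is finite for every $\pi$-finite $K$.
In that case the profinite completions of $F$, $X$, and $Z$ form a fiber sequence.
\end{corollary}

\begin{proof}
When $\Sigma$ consists of all primes, the monodromy condition in Definition~\ref{def:precompact} is automatic.
For the last assertion, take $Y$ to be a point.
\end{proof}

\section{Completions of products}\label{sec:products}

We now study $c_{X,Y}$ for a fixed pair of prospaces.
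The answer is expressed in terms of finite covers.

\begin{definition}
A \emph{$\Sigma$-cover} of a prospace $X$ is a prospace $X' = X \times_{\B G} \ast$, where $G$ is a $\Sigma$-group and $X \to \B G$ is a map.
It has the form $\{X'_i\}$, where $X'_i \to X_i$ is a principal $G$-bundle for $i$ large.
\end{definition}

Any two $\Sigma$-covers are dominated by their fiber product, which is again a $\Sigma$-cover.
By Lemma~\ref{lem:loc-cart}, the $\Sigma$-covers of $X\comp$ are exactly the completions of the $\Sigma$-covers of $X$.
We write $\Hh^n(X;\FF_p) = \colim_i \Hh^n(X_i;\FF_p)$.
For $p \in \Sigma$, this group depends only on $X\comp$.

The following is a version, without base points, of Artin and Mazur's cohomological criterion \cite[Theorem 4.3]{AM}.

\begin{lemma}\label{lem:recognition}
Let $U \to V$ be a map of prospaces, and let $\mathcal{V}$ be a nonempty family of $\Sigma$-covers of $V$, any two of which are dominated by a third.
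For $V' \in \mathcal{V}$, put $U' = U \times_V V'$.
Assume that:
\begin{enumerate}
\item For all $V' \in \mathcal{V}$ and $p \in \Sigma$, the map $\Hh^*(V';\FF_p) \to \Hh^*(U';\FF_p)$ is an isomorphism.
\item For every $\Sigma$-group $G$, each map $U \to \B G$ is null on some $U'$, and each map $V \to \B G$ is null on some $V'$.
\end{enumerate}
Then $U \to V$ is a $\Sigma$-equivalence.
\end{lemma}

\begin{proof}
Fix $V' \in \mathcal{V}$, with group $H$.
For $K$ truncated we have
\begin{equation}\label{eq:descent}
\Map(V,K) \simeq \Map(V',K)^{hH}, \qquad \Map(U,K) \simeq \Map(U',K)^{hH}.
\end{equation}
Indeed, this holds levelwise, and $(-)^{hH}$ commutes with filtered colimits of uniformly truncated spaces.

The class of spaces $K$ for which $\Map(V',K) \to \Map(U',K)$ is an equivalence is closed under finite limits and retracts.
By (1), it contains $\EM(\FF_p,n)$ for $p \in \Sigma$ and $n \geq 0$.
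Hence it contains all finite sets and, by Postnikov induction, all simply connected $\Sigma$-finite spaces.
By \eqref{eq:descent}, the map $\Map(V,K) \to \Map(U,K)$ is therefore an equivalence for finite sets $K$.
By Observation~\ref{obs:retract}, it remains to treat connected $\Sigma$-finite $K$.

Let $G = \pi_1K$ and let $\widetilde K$ be the universal cover.
For a prospace $W$, let $\Map(W,K)_0$ be the space of those maps whose composite to $\B G$ is null.
There is a natural fiber sequence
\[
\Map(W,\widetilde K) \longrightarrow \Map(W,K)_0 \longrightarrow \B\Map(W,G).
\]
It follows that $\Map(V',K)_0 \to \Map(U',K)_0$ is an equivalence.
Take homotopy fixed points for $H$.
By \eqref{eq:descent}, we obtain an equivalence from the space of maps $V \to K$ whose composite to $\B G$ is null on $V'$ to the space of maps $U \to K$ whose composite to $\B G$ is null on $U'$.
As $V'$ varies, these unions of components form directed families.
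By (2), they exhaust $\Map(V,K)$ and $\Map(U,K)$.
\end{proof}

The following is our main result on products.

\begin{theorem}\label{thm:pairs}
Let $X = \{X_i\}$ and $Y = \{Y_j\}$ be prospaces.
Then $c_{X,Y}$ is an equivalence if and only if both of the following conditions hold.
\begin{enumerate}
\item[{\rm(T)}] For every $\Sigma$-group $G$ and every map $X_i \times Y_j \to \B G$, there are $i' \geq i$ and $j' \geq j$ such that its restrictions to the slices $X_{i'} \times \{y\}$, for $y \in Y_{j'}$, represent finitely many elements of $[X_{i'},\B G]$, and its restrictions to the slices $\{x\} \times Y_{j'}$, for $x \in X_{i'}$, represent finitely many elements of $[Y_{j'},\B G]$.
\item[{\rm(B)}] For all $p \in \Sigma$, all $\Sigma$-covers $X'$ of $X$ and $Y'$ of $Y$, and all $m,n \geq 0$, every bilinear form
\[
\Hh_m(X'_i;\FF_p) \times \Hh_n(Y'_j;\FF_p) \longrightarrow \FF_p
\]
has finite rank after pullback to some stage $i' \geq i$, $j' \geq j$.
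\end{enumerate}
If the prosets $\pi_0X$ and $\pi_0Y$ are profinite, then {\rm(T)} is automatic.
\end{theorem}

Here a proset or pro-vector space $\{S_i\}$ is called \emph{profinite} if for each $i$ some transition map $S_j \to S_i$ has finite image.

\begin{proof}
By the K\"unneth theorem, $\Hh^r(X'_i \times Y'_j;\FF_p)$ is the direct sum, over $m + n = r$, of the spaces of bilinear forms in (B).
The cross product identifies $\Hh^m(X'_i;\FF_p) \otimes \Hh^n(Y'_j;\FF_p)$ with the forms of finite rank.
Thus (B) says exactly that the maps
\begin{equation}\label{eq:kunneth}
\Hh^*(X';\FF_p) \otimes \Hh^*(Y';\FF_p) \longrightarrow \Hh^*(X' \times Y';\FF_p)
\end{equation}
are isomorphisms.
They are isomorphisms when $X'$ and $Y'$ are $\Sigma$-profinite, since $\Sigma$-finite spaces have finite-dimensional homology in each degree.

Suppose that $c_{X,Y}$ is an equivalence.
Then any map $X_i \times Y_j \to \B G$ factors, at a later stage, through a product of maps $X_{i'} \to A$ and $Y_{j'} \to C$ with $A$ and $C$ $\Sigma$-finite.
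The classes of its slices are determined by elements of the finite sets $\pi_0C$ and $\pi_0A$.
This proves (T).
By Lemma~\ref{lem:loc-cart}, the map $c_{X',Y'}$ is a base change of $c_{X,Y}$, so it is an equivalence.
Hence \eqref{eq:kunneth} agrees with the corresponding map for the completions of $X'$ and $Y'$.
This proves (B).

Conversely, assume (T) and (B).
We apply Lemma~\ref{lem:recognition} to $X \times Y \to X\comp \times Y\comp$ and the family of covers $(X')\comp \times (Y')\comp$.
These pull back to the covers $X' \times Y'$.
Hypothesis (1) of the lemma follows from \eqref{eq:kunneth}.

For hypothesis (2), represent a map $X \times Y \to \B G$ by $\phi \colon X_i \times Y_j \to \B G$.
By (T), we may assume that the slices of $\phi$ represent finitely many classes $t_1,\dots,t_r \in [X_i,\B G]$ and finitely many classes in $[Y_j,\B G]$.
Let $X'$ be the cover defined by $(t_1,\dots,t_r) \colon X_i \to \B G^r$, and define $Y'$ in the same way.
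On $X'_i \times Y'_j$, the map $\phi$ is null on every slice in either direction.
It therefore kills the fundamental group of every component, and so is null.
The same argument applies to maps $X\comp \times Y\comp \to \B G$, because the pair $(X\comp,Y\comp)$ satisfies (T) by the first half of the proof.

For the last assertion, note that the class of a slice at $y$ depends only on the image of $y$ in $\pi_0Y_j$, and likewise for $x$.
\end{proof}

To make the criterion explicit, we introduce two finiteness conditions on a single prospace.
Both depend on $\Sigma$.

\begin{definition}
Let $X$ be a prospace.
\begin{enumerate}
\item For $p \in \Sigma$, we call $X$ \emph{virtually finite at $p$} if the pro-vector space $\Hh_n(X';\FF_p)$ is profinite for every $\Sigma$-cover $X'$ and every $n \geq 0$.
\item We say that $X$ \emph{has few torsors} if for every $\Sigma$-group $G$ and every $i$, some map $[X_i,\B G] \to [X_j,\B G]$ has finite image.
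\end{enumerate}
\end{definition}

If $X$ is virtually finite at some $p$, then $\pi_0X$ is profinite: take $X' = X$ and $n = 0$.
A connected space has few torsors if and only if its fundamental group has finitely many homomorphisms to each $\Sigma$-group.

\begin{corollary}\label{cor:one-sided}
The following are equivalent for a prospace $X$.
\begin{enumerate}
\item The map $c_{X,Y}$ is an equivalence for every prospace $Y$.
\item The map $c_{X,Y}$ is an equivalence for every set $Y$.
\item The prospace $X$ is $\Sigma$-precompact.
\item The prospace $X$ has few torsors and is virtually finite at every $p \in \Sigma$.
\end{enumerate}
\end{corollary}

\begin{proof}
The equivalence of (1) and (3) is Theorem~\ref{thm:pullbacks} for $Z = \ast$, and (1) implies (2).

Assume (2).
Condition (T) for $Y = [X_i,\B G]$ and the tautological map $X_i \times Y \to \B G$ shows that $X$ has few torsors.
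Next, take $Y$ to be the set $\Hh^n(X'_i;\FF_p)$, and consider the evaluation form on $\Hh_n(X'_i;\FF_p) \times \Hh_0(Y;\FF_p)$.
Its rank at stage $i'$ is finite only if the image of $\Hh_n(X'_{i'};\FF_p) \to \Hh_n(X'_i;\FF_p)$ is finite.
So (B) shows that $X$ is virtually finite at $p$.
This proves (4).

Assume (4), and let $Y$ be any prospace.
Condition (B) holds because $\Hh_m(X';\FF_p)$ is profinite.
The first half of (T) holds because $X$ has few torsors, and the second half because $\pi_0X$ is profinite.
This proves (1).
\end{proof}

If the second factor is required to be connected, the condition on torsors disappears.

\begin{corollary}\label{cor:connected}
The following are equivalent for a prospace $X$.
\begin{enumerate}
\item The map $c_{X,Y}$ is an equivalence for every prospace $Y$ with $\pi_0Y$ profinite.
\item The map $c_{X,Y}$ is an equivalence for every wedge of circles $Y$.
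\item The prospace $X$ is virtually finite at every $p \in \Sigma$.
\end{enumerate}
These prospaces are closed under finite products.
\end{corollary}

\begin{proof}
Theorem~\ref{thm:pairs} shows that (3) implies (1), and (1) implies (2).
To deduce (3) from (2), take one circle for each element of $\Hh^n(X'_i;\FF_p)$ and use the evaluation form on $\Hh_n(X'_i;\FF_p) \times \Hh_1(Y;\FF_p)$ as above.
Finally, if $X_1$ and $X_2$ satisfy these conditions and $\pi_0Y$ is profinite, then so is $\pi_0(X_2 \times Y)$, and
\[
(X_1 \times X_2 \times Y)\comp \simeq X_1\comp \times X_2\comp \times Y\comp \simeq (X_1 \times X_2)\comp \times Y\comp . \qedhere
\]
\end{proof}

By a \emph{tower} we mean a prospace that can be indexed by $\NN$.
Every space is a tower.
For towers, the criterion reduces to conditions on the separate factors.

\begin{theorem}\label{thm:towers}
Let $X$ and $Y$ be towers.
Then $c_{X,Y}$ is an equivalence if and only if at least one of the following holds.
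\begin{enumerate}
\item One of $X$ and $Y$ is $\Sigma$-precompact.
\item Both $\pi_0X$ and $\pi_0Y$ are profinite, and for each $p \in \Sigma$ one of $X$ and $Y$ is virtually finite at $p$.
\end{enumerate}
Each condition is sufficient for arbitrary prospaces.
\end{theorem}

\begin{proof}
Sufficiency follows from Corollary~\ref{cor:one-sided} and Theorem~\ref{thm:pairs}.
Suppose that $c_{X,Y}$ is an equivalence.

Assume that neither factor is virtually finite at some $p \in \Sigma$.
After reindexing, there are $\Sigma$-covers $X'$, $Y'$ and degrees $m$, $n$ such that, for every $k$, the images
\[
V_k \subset \Hh_m(X'_0;\FF_p) \qquad\text{and}\qquad W_k \subset \Hh_n(Y'_0;\FF_p)
\]
of the $k$th stages are infinite-dimensional.
Choose linearly independent sequences $v_k \in V_k$ and $w_k \in W_k$, and a bilinear form $b$ with $b(v_k,w_l) = \delta_{kl}$.
Then $b$ has infinite rank on every $V_k \times W_k$, which contradicts (B).
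So for each $p \in \Sigma$ one of the factors is virtually finite at $p$.

If $\pi_0X$ and $\pi_0Y$ are profinite, we have proved (2).
Otherwise we may assume that $\pi_0Y$ is not profinite.
Then $Y$ is virtually finite at no prime, so $X$ is virtually finite at every $p \in \Sigma$.
By Corollary~\ref{cor:one-sided}, to prove (1) it remains to show that $X$ has few torsors.

Suppose not.
After reindexing, there is a $\Sigma$-group $G$ such that the maps
\[
[X_0,\B G] \to [X_k,\B G] \qquad\text{and}\qquad \pi_0Y_k \to \pi_0Y_0
\]
have infinite image for all $k$.
Choose distinct components $C_0, C_1, \dots$ of $Y_0$, with $C_k$ in the image of $\pi_0Y_k$.
Choose maps $t_k \colon X_0 \to \B G$ such that, on $X_k$, the map $t_k$ is not homotopic to any of $t_0,\dots,t_{k-1}$.
For each $r$, the maps $t_k$ with $k \geq r$ are then pairwise nonhomotopic on $X_r$.
Define $\phi \colon X_0 \times Y_0 \to \B G$ by $\phi(x,y) = t_k(x)$ for $y \in C_k$, and let $\phi$ be constant elsewhere.
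At stage $r$, the slices of $\phi$ include every $t_k$ with $k \geq r$.
This contradicts (T).
\end{proof}

When $X$ and $Y$ are connected spaces, (1) implies (2) by Corollary~\ref{cor:one-sided}.
This gives Theorem~\ref{intro:connected}.
Taking $Y = X$ and using Corollary~\ref{cor:connected}, we also obtain:

\begin{corollary}\label{cor:largest}
For a tower $X$, the map $c_{X,X}$ is an equivalence if and only if $X$ is virtually finite at every $p \in \Sigma$.
These towers form the largest full subcategory of towers on which $\Sigma$-completion preserves finite products.
\end{corollary}

In particular, an operad in spaces can be $\Sigma$-completed levelwise whenever each of its terms is virtually finite at every $p \in \Sigma$.

\section{Examples and applications}\label{sec:examples}

We first check that Theorem~\ref{intro:one-sided} contains the main theorem of \cite{Haine}.
Recall the class $\mathcal{H}$ from the introduction.

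\begin{proposition}\label{prop:Haine}
Consider the following condition on a prospace $X$:
\begin{itemize}
\item[{\rm(C)}] For every $n$, the functor $\Map(X,-)$ preserves filtered colimits of $n$-truncated spaces.
\end{itemize}
If the protruncation of $X$ lies in $\mathcal{H}$, then $X$ satisfies {\rm(C)}.
If $X$ satisfies {\rm(C)}, then $X$ is $\Sigma$-precompact for every $\Sigma$.
\end{proposition}

\begin{proof}
Condition (C) depends only on the protruncation.
It holds for $\pi$-finite spaces, since they have finite skeleta, and it is stable under retracts and cofiltered limits.
It is stable under geometric realizations of protruncated spaces, because a totalization of $n$-truncated spaces is computed by a finite limit.
This proves the first claim.

Assume (C).
Let $K$ be $\Sigma$-finite and put $S = [X_i,K]$.
The homotopy groups and $\pi_0$ of $K$ are finite, so comparing homotopy groups shows that
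\[
K^S \simeq \colim_{S \twoheadrightarrow S_0} K^{S_0},
\]
where $S_0$ runs over the finite quotients of $S$.
By (C), the tautological map $X_i \to K^S$ factors through some $K^{S_0}$ after restriction to some $X_j$.
Then the image of $[X_i,K] \to [X_j,K]$ has at most $|S_0|$ elements.
\end{proof}

\begin{example}
The protruncated \'etale homotopy type of a qcqs scheme $S$ lies in $\mathcal{H}$ \cite[Appendix]{Haine}.
Hence
\[
\bigl(\Pi^{\text{\'et}}_\infty(S) \times Y\bigr)\comp \simeq \Pi^{\text{\'et}}_\infty(S)\comp \times Y\comp
\]
for every prospace $Y$.
For instance, $Y$ may be the \'etale homotopy type of an arbitrary scheme.
\end{example}

\begin{example}\label{ex:QZ}
The space $\B(\QQ/\ZZ)$ has no nontrivial connected finite covers, and its $\FF_p$-homology is that of $\mathbf{CP}^\infty$.
So it is $\Sigma$-precompact by Corollary~\ref{cor:one-sided}.
It fails (C), because $\QQ/\ZZ$ is the union of its finite subgroups and its identity map factors through none of them.
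Thus it does not lie in $\mathcal{H}$.
\end{example}

The next three examples show that the statements of Section~\ref{sec:products} cannot be simplified in the obvious ways.
In the first two, $\Sigma$ is the set of all primes.

\begin{example}[the finite factor can depend on the prime]
Let $X = \EM(\bigoplus_{\NN}\FF_2,2)$ and $Y = \EM(\bigoplus_{\NN}\FF_3,2)$.
Then $X$ is virtually finite exactly at the primes $p \neq 2$, and $Y$ exactly at the primes $p \neq 3$.
So $c_{X,Y}$ is an equivalence, although $c_{X,X}$ and $c_{Y,Y}$ are not.
\end{example}

\begin{example}[homology does not suffice]
Let $A$ be the punctured Poincar\'e homology sphere.
It has the homotopy type of a finite acyclic complex, with perfect fundamental group $G = \mathrm{SL}_2(\FF_5)$.
Let $X = \colim_n A^n$ be the weak product, so that $X$ is acyclic and $\pi_1X = \bigoplus_{\NN} G$.

A homomorphism from $\pi_1X$ to a finite group kills all but finitely many summands.
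Otherwise two summands would have the same nontrivial image, which would be both abelian and perfect.
Hence every $\Sigma$-cover of $X$ is the product of a finite cover of some $A^n$ with an acyclic space, and $X$ is virtually finite at every prime.
But the projections to the summands give infinitely many elements of $[X,\B G]$.
So $c_{X,Y}$ is an equivalence for every connected space $Y$, while $c_{X,\NN}$ is not, by Theorem~\ref{thm:towers}.
\end{example}

\begin{example}[the dichotomy fails beyond towers]\label{ex:uncountable}
Put $\mathfrak{c} = 2^{\aleph_0}$, and let $F$ be a free group of rank greater than $\mathfrak{c}$.
Let $Y = \{\B H\}$, where $H$ runs over the subgroups of $F$ of index at most $\mathfrak{c}$.
The image of each $H$ in $\Hh_1(F;\FF_p)$ has index at most $\mathfrak{c}$, and so is infinite.
Thus $Y$ is not virtually finite at any prime.

We claim that $c_{X,Y}$ is nevertheless an equivalence for every countable CW complex $X$.
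Let $T$ be a space whose homotopy groups have cardinality at most $\mathfrak{c}$.
Since $H$ is free, the fiber of the evaluation map $\Map(\B H,T) \to T$ over a point $t$ has $\pi_k = \Hom(H,\pi_{k+1}(T,t))$ for $k \geq 0$.
Each such homomorphism dies on its kernel, which again has index at most $\mathfrak{c}$ in $F$.
Passing to the colimit gives $\Map(Y,T) \simeq T$.

For $\Sigma$-finite $K$, this applies to $T = K$ and to $T = \Map(X,K)$.
Indeed, if $X$ is modeled by a countable simplicial set and $K$ by a degreewise finite Kan complex, then $\Map(X,K)$ has at most $\mathfrak{c}$ simplices.
It follows that $Y\comp \simeq \ast$ and $(X \times Y)\comp \simeq X\comp$, proving the claim.

Taking $X = \bigvee_{\NN} S^1$ gives a pair of connected prospaces whose product is preserved, although neither is virtually finite at any prime.
The example also shows that countable sets are not enough in Corollary~\ref{cor:one-sided}(2).
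\end{example}

We end with an application to groups.
Let $\Sigma$ be the set of all primes.

\begin{recollection}
A group $\Gamma$ is \emph{good} if $\Hh^*(\widehat\Gamma;M) \to \Hh^*(\Gamma;M)$ is an isomorphism for every finite $\Gamma$-module $M$ \cite[Chapter I, \S2.6]{Serre}.
Equivalently, $(\B\Gamma)\comp \to \B\widehat\Gamma$ is an equivalence \cite[\S6]{AM}.
\end{recollection}

\begin{corollary}\label{cor:good}
A product $\Gamma \times \Delta$ is good if and only if $\Gamma$ and $\Delta$ are good and, for each prime $p$, in at least one of the two groups every normal subgroup of finite index has finite $\FF_p$-homology in each degree.
\end{corollary}

\begin{proof}
Retracts of good groups are good, so we may assume that $\Gamma$ and $\Delta$ are good.
Profinite completion of groups preserves finite products.
Hence $(\B\Gamma)\comp \times (\B\Delta)\comp$ is the classifying space of the profinite completion of $\Gamma \times \Delta$.
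So $\Gamma \times \Delta$ is good exactly when $c_{\B\Gamma,\B\Delta}$ is an equivalence.
Now apply Theorem~\ref{intro:connected}.
\end{proof}

\begin{warning}\label{warn:good}
A free group $F$ of countably infinite rank is good.
Indeed, the comparison map is always an isomorphism in degrees at most $1$, and both $F$ and the projective profinite group $\widehat F$ have cohomological dimension $1$.
By Corollary~\ref{cor:good}, the product $F \times F$ is not good, and $c_{\B F,\B F}$ is not an equivalence.
So the statement that completion preserves products of connected spaces with good homotopy groups \cite[Proposition 3.9]{BHR} needs an additional finiteness hypothesis.
The applications in \cite{BHR} involve spaces of finite type and are not affected.
\end{warning}

\end{document}
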